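\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}

\newtheorem{dfn}{DEFINITION}
\newtheorem{theorem}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem{cor}{COROLLARY}
\newtheorem{prop}{PROPOSITION}
\newtheorem{rem}{REMARK}
\numberwithin{equation}{section}

\begin{document}
\title{The origin of the Hall ray and the dimension of multiplicative Markoff-Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the values of $\limsup\|x_n\|$ over linear recurrences with a given monic characteristic polynomial. When there is a root of modulus one, Akiyama, Kamae and Kaneko showed that these values are dense in $[0,1/2]$ and asked whether they include an interval. We prove that they do. For an irreducible polynomial they form one interval together with a countable set, and we identify the origin of the interval. In the hyperbolic case, for an irreducible polynomial with pairwise multiplicatively independent roots, we give a formula for the Hausdorff dimension of the spectrum below $t$ and prove that it is continuous in $t$.
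\end{abstract}

\section{Introduction}\label{section1}
Write $\|x\|$ for the distance between a real number $x$ and $\Z$. The multiplicative Markoff-Lagrange spectrum of $\alpha>1$ is
\[
\LL(\alpha)=\Big\{\limsup_{n\to\infty}\|\xi\alpha^n\|\ \Big|\ \xi\in\R\Big\}.
\]
The classical Lagrange spectrum is closed and contains a half line, the Hall ray, whose origin was found by Freiman (see \cite{CF}). Moreira \cite{Mo} proved that the Hausdorff dimension of its part below $t$ is continuous in $t$. It is natural to look for the same features in $\LL(\alpha)$.

Akiyama and Kaneko \cite{AK} proved that $\LL(\alpha)$ is closed for Pisot numbers. They also found an interval for quadratic units $\alpha>3$, and gave upper bounds for the dimension for these units and for integers. Akiyama, Kamae and Kaneko \cite{AKK} passed to the spectra $\LL^{(k)}(P)$ of linear recurrences with characteristic polynomial $P^{k+1}$. For monic $P$, their main results depend on whether $P$ is \emph{hyperbolic}, that is, has no root of modulus one. If it is, then the spectrum is closed, and under further conditions on the roots it contains a ray $[v,1/2]$. If it is not, then the spectrum is dense in $[0,1/2]$. They asked whether there is an interval in the second case \cite[Problem 1]{AKK}, and whether the dimension can be estimated and is continuous in the first \cite[Problem 6]{AKK}.

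In this paper we answer the first question, and replace density by a description of the whole spectrum (Theorem \ref{thm:ray}). For a Salem number $\alpha$ the result is that
\begin{equation}\label{eqn:salem}
\Big\{\limsup_{n\to\infty}\|\xi\alpha^n\|\ \Big|\ \xi\in\R\setminus\Q(\alpha)\Big\}=[v,1/2]
\end{equation}
for some $0<v<1/2$. The rest of $\LL(\alpha)$ is an explicit dense set of algebraic numbers. Thus $v$ is the exact analogue of Freiman's constant, and no fractal part lies between the countable part and the ray. The values with $\xi\in\Q(\alpha)$ were studied by Za\"{\i}mi \cite{Za}. Positive lower bounds for the others are due to Dubickas \cite{Du}, and were extended to linear recurrences by Chen, Ye and Zheng \cite{CYZ}.

The proof moves from one orbit of a toral endomorphism to another at moments when the two are close. Each such move leaves a displacement in the central direction which never decays. This is the familiar obstruction to shadowing for non-hyperbolic automorphisms, for whose dynamics we refer to \cite{Li,LS}. We use these displacements to raise the limsup in arbitrarily small steps.

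For the second question, we prove a multiplicative version of Moreira's theorem with an exact formula (Theorem \ref{thm:dim}). It covers all Pisot numbers other than quadratic units. The proof combines the intertwining formula of \cite{AKK} with a theorem of Shmerkin \cite{Sh}. Both theorems concern $k=0$. For $k\ge1$ and non-hyperbolic $P$ we obtain a ray and show that the spectrum is not closed, but we do not locate the origin of the ray.

Here are two examples. Let $\alpha$ be the Salem root of
\[
X^4-100X^3+X^2-100X+1.
\]
Then \eqref{eqn:salem} holds with $0.0049<v<0.0051$. So $\LL(\alpha)$ is countable below $0.0049$ and contains every number from $0.0051$ to $1/2$. Next, take the set
\[
\LL_2=\Big\{\limsup_{n\to\infty}\big\|\xi_1(10+3\sqrt2)^n+\xi_2(10-3\sqrt2)^n\big\|\ \Big|\ \xi_1,\xi_2\in\R\Big\}
\]
from the introduction of \cite{AKK}. The dimension of $\LL_2\cap[0,t]$ is continuous in $t$. It equals $\log3/\log(10-3\sqrt2)$ at $t=1/63$, and it equals $1$ for $t\ge1/21$. See Remark \ref{rem:ex} for the computations.

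\section{Basic notation}\label{section2}
Throughout, $P(X)=X^d+a_{d-1}X^{d-1}+\dots+a_0\in\Z[X]$ has no multiple root, and each of its irreducible factors has a root of modulus greater than $1$. These are the standing assumptions of \cite{AKK} in the monic case. In particular, no root is zero or a root of unity. We number the roots $\alpha_1,\dots,\alpha_d$ so that $|\alpha_i|>1$ exactly for $i\le p$, and put
\[
\beta_1=\min_{i\le p}|\alpha_i|,\qquad H=1+|a_{d-1}|+\dots+|a_0|.
\]
For a real sequence $x=(x_n)_{n\in\Z}$, let $\sigma x=(x_{n+1})_n$ and $\ell(x)=\limsup_{n\to\infty}\|x_n\|$. Let $\Xi_k$ be the space of real sequences $x_n=\sum_{i\le p}g_i(n)\alpha_i^n$ with $g_i\in\C[X]$ of degree at most $k$. The spectra are
\[
\LL^{(k)}(P)=\{\ell(x)\mid x\in\Xi_k\},\qquad \LL(P)=\LL^{(0)}(P).
\]
If $P$ is the minimal polynomial of a Pisot or Salem number $\alpha$, then $\LL(P)=\LL(\alpha)$.

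Let $V$ be the space of real sequences with $P(\sigma)x=0$. Each $x\in V$ has a unique expression $x_n=\sum_{i=1}^d\xi_i\alpha_i^n$. We call the $\xi_i$ the \emph{coefficients} of $x$, and use the norm $|x|=\sum|\xi_i|$. Grouping the roots of modulus $>1$, $=1$ and $<1$, we write
\[
x=x^u+x^c+x^s,\qquad V=V^u\oplus V^c\oplus V^s.
\]
Thus $V^u=\Xi_0$. The elements of $V$ with $x_n\in\Z$ for all $n\ge0$ form a lattice $\Lambda$, and $\sigma$ acts on the torus $\T=V/\Lambda$. The function $\phi(x)=\|x_0\|$ is $1$-Lipschitz on $\T$, and
\begin{equation}\label{eqn:lip}
|\ell(x+c)-\ell(x)|\le|c|\qquad(x\in V,\ c\in V^c).
\end{equation}

\begin{dfn}
Let $\Pi:V\to V^u$ keep only the terms $\xi_i\alpha_i^n$ for which $|\alpha_i|>1$ and $\alpha_i$ has a conjugate of modulus one. We call $x\in V$ rational if $\Pi x$ lies in the countable set $\Pi(\Q\Lambda)$, and irrational otherwise.
\end{dfn}

The rational elements form a $\Q$-vector space which contains $\Lambda+V^c+V^s$ and is invariant under $\sigma^{\pm1}$. For a Salem number $\alpha$, the sequence $(\xi\alpha^n)_n$ is rational exactly when $\xi\in\Q(\alpha)$.

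\begin{lem}\label{lem:lattice}
(1) Let $q\in\Lambda$ and $\Pi q\ne0$. Then $q^c\ne0$. If $P$ is irreducible, then no coefficient of $q$ vanishes.\\
(2) The set $\{q^c\mid q\in\Lambda\}$ is dense in $V^c$.
\end{lem}
\begin{proof}
The coefficients of $q$ at conjugate roots are conjugate, which gives (1). If (2) fails, then some nonzero linear form takes only integer values on $\Lambda+V^u+V^s$. It has the form $x\mapsto\sum_{j=0}^{d-1}b_jx_j$ with $b_j\in\Z$, and it vanishes on $V^u$. Hence $\sum b_jX^j$ vanishes at $\alpha_1,\dots,\alpha_p$ and is divisible by $P$. This is impossible, as its degree is less than $d$.
\end{proof}

\section{Switching orbits and summing blocks}\label{section3}
We prepare one tool for each of the two cases.

\subsection{Switching between orbits}\label{subsection3-1}
In this subsection $P$ is not hyperbolic. Let $\gamma$ be the restriction of $\sigma$ to $V^c$, and let $\Gamma$ be the closure of $\{\gamma^n\mid n\in\Z\}$. This is a compact abelian group of isometries, acting diagonally on the coefficients. For $x\in V$, let $Z(x)$ be the set of limit points of $(\sigma^nx,\gamma^n)$ in $\T\times\Gamma$ as $n\to\infty$. It is nonempty, compact and invariant under $(y,g)\mapsto(\sigma y,\gamma g)$, and
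\begin{equation}\label{eqn:max}
\ell(x+c)=\max_{(y,g)\in Z(x)}\phi(y+gc)\qquad(c\in V^c).
\end{equation}

We would like to vary $c$ in \eqref{eqn:max}, but the spectrum only allows elements of $V^u$. We therefore imitate $x+c$ by such elements. Say that $w$ \emph{follows} $x$ if $\sigma^mw-\sigma^{m'}x\in\Lambda+V^s$ for some $m,m'\ge0$. In this case the two orbits have the same limit points in $\T$, so $\ell(w)=\ell(x)$. Also, $w$ is irrational if and only if $x$ is. Put
\begin{align*}
D(n_0,t)&=\Big\{w\in V^u\ \Big|\ \sup_{n\ge n_0}\|w_n\|<t\Big\},\\
D_\eta(x)&=\{w\in D(n_0,t)\mid w\text{ follows }x+c\text{ for some }c\in V^c\text{ with }|c|<\eta\}.
\end{align*}

\begin{dfn}
We write $x\to_tx'$ if for every $n_0\ge0$ and $\eta>0$ there is $\eta'>0$ such that $D_{\eta'}(x)$ lies in the closure of $D_\eta(x')$.
\end{dfn}

This relation is reflexive and transitive. Suppose that $(y,g)\in Z(x)$ and $(y+e,g')\in Z(x')$, where $e\in V$. We call the affine isometry
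\[
S:V^c\to V^c,\qquad Sc=(g')^{-1}(gc-e^c)
\]
a \emph{switch} from $x$ to $x'$ with error $e$. It changes the norm of any vector by at most $|e|$. Exchanging the two points shows that $S^{-1}$ is a switch from $x'$ to $x$ with error $-e$.

\begin{theorem}\label{thm:switch}
Let $S$ be a switch from $x$ to $x'$ with error $e$, and let $c\in V^c$. If
\[
t_0:=\max\{\ell(x+c),\,\ell(x'+Sc)\}+|e|<t,
\]
then $x+c\to_tx'+Sc$.
\end{theorem}
\begin{proof}
Let $3\eta'<\min\{\eta,t-t_0\}$ and $w\in D_{\eta'}(x+c)$. There are arbitrarily large $m$ for which $\sigma^mw$ is within $\eta'$ of $y+gc$ in $\T$. There are arbitrarily large $m'$ for which $\sigma^{m'}(x'+Sc)$ is within $\eta'$ of
\[
y+e+g'Sc=y+gc+e^u+e^s.
\]
For such $m,m'$ we have $\sigma^{m'}(x'+Sc)\equiv\sigma^mw+f\pmod\Lambda$ with $|f-e^u-e^s|<2\eta'$. Put $w'=w+\sigma^{-m}f^u\in V^u$. Then $w'\to w$ as $m\to\infty$, and
\[
\sigma^{m+j}w'\equiv\sigma^{m'+j}(x'+Sc)-\sigma^j(f^c+f^s)\pmod\Lambda\qquad(j\ge0).
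\]
So $w'$ follows $x'+Sc-\sigma^{-m'}f^c$, where $|f^c|<2\eta'<\eta$. Moreover,
\begin{align*}
\|w'_{m+j}\|&\le\|(x'+Sc)_{m'+j}\|+|e|+2\eta'&&(j\ge0),\\
\|w'_n\|&\le\|w_n\|+\beta_1^{\,n-m}(|e|+2\eta')&&(n\le m).
\end{align*}
Let $m,m'\to\infty$. Since $\ell(w)\le\ell(x+c)+\eta'$, these bounds are at most $t_0+3\eta'+o(1)$ at all indices $\ge m/2$. For $n_0\le n<m/2$ the second bound is at most $\sup_{i\ge n_0}\|w_i\|+o(1)$. Hence $w'\in D_\eta(x'+Sc)$ for large $m,m'$.
\end{proof}

Irrationality provides switches whose composition is a small nonzero translation.

\begin{prop}\label{prop:kick}
Let $x\in V$ be irrational and $\delta>0$. There are switches $S_1,S_2$ from $x$ to $x$, with errors of norm less than $\delta$, and $\kappa\in V^c$ with $0<|\kappa|<2\delta$, such that
\[
|S_1c-c|\le\delta(|c|+1),\qquad S_2S_1c=c+\kappa\qquad(c\in V^c).
\]
If $P$ is irreducible, then $\kappa$ has a nonzero coefficient at every root of modulus one.
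\end{prop}
\begin{proof}
Fix a compact set $F\subset V$ which maps onto $\T$. Choose $b^{(n)}\in F$ congruent to $\sigma^nx$, and let $Y$ be the set of limit points of $(b^{(n)})_{n\ge0}$.

We claim that $\Pi Y$ is infinite. Otherwise $\Pi b^{(n)}=\theta^{(n)}+r^{(n)}$, where $\theta^{(n)}$ lies in the finite set $\Pi Y$ and $r^{(n)}\to0$. The lattice vectors $b^{(n+1)}-\sigma b^{(n)}$ are bounded, so $r^{(n+1)}-\sigma r^{(n)}$ takes finitely many values. It therefore vanishes for large $n$. As $\sigma$ expands $V^u$, we get $r^{(n)}=0$ for large $n$. Thus $\Pi b^{(m)}=\Pi b^{(n)}$ for some $m<n$, and so $(\sigma^n-\sigma^m)\Pi x\in\Pi\Lambda$. Since $\sigma^n-\sigma^m$ is invertible on $V$ and on $\Q\Lambda$, this makes $x$ rational. The claim follows.

For $b\in Y$ choose $g(b)$ with $(b,g(b))\in Z(x)$. Cover $F\times\T\times\Gamma$ by finitely many sets, say $K$, of diameter less than $\delta$ in each factor; on $\Gamma$ we use the operator norm. Take $K+1$ points of $Y$ with distinct images under $\Pi$. Then take $n$ so large that $|\sigma^n\Pi(b'-b)|>\delta$ for any two of them. For some two, the triples $(b,\sigma^nb,g(b))$ and $(b',\sigma^nb',g(b'))$ lie in the same set.

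Put $g=g(b)$, $g'=g(b')$ and $e=b'-b$, and choose $e'\in V$ with $|e'|<\delta$ and $q:=\sigma^ne-e'\in\Lambda$. The choice of $n$ gives $\Pi q\ne0$. Let $S_1$ be the switch defined by $(b,g)$ and $(b',g')$, with error $e$. Let $S_2$ be the switch defined by $(\sigma^nb',\gamma^ng')$ and $(\sigma^nb,\gamma^ng)$, with error $-e'$. Then $|S_1c-c|=|(g-g')c-e^c|\le\delta(|c|+1)$, and $S_2S_1$ is the translation by
\[
\kappa=g^{-1}\big(\gamma^{-n}(e')^c-e^c\big)=-g^{-1}\gamma^{-n}q^c.
\]
The remaining assertions follow from Lemma \ref{lem:lattice} (1).
\end{proof}

\subsection{Dimension of sums over blocks}\label{subsection3-2}
In this subsection we assume the following condition.
\begin{itemize}
\item[(N)] $P$ is irreducible, and no quotient and no product of two distinct roots is a root of unity.
\end{itemize}
Then $P$ is hyperbolic. Conjugate roots have the same positive Weil height, so $\alpha_i^a=\alpha_j^b$ forces $|a|=|b|$. Hence (N) implies
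\begin{equation}\label{eqn:indep}
\alpha_i^a\ne\alpha_j^b\qquad\text{for }i\ne j\text{ and }(a,b)\in\Z^2\setminus\{(0,0)\}.
\end{equation}
Put $\beta_2=\min_{i>p}|\alpha_i|^{-1}$, with $\beta_2=\infty$ if $p=d$, and
\[
\chi=\frac1{\log\beta_1}+\frac1{\log\beta_2}.
\]

We recall the intertwining formula \cite[Theorem 1 and Proposition 1]{AKK}, which holds for every monic hyperbolic $P$. Let $A_i=1/(\alpha_iP'(\alpha_i))$,
\[
\rho_n=\sum_{i\le p}A_i\alpha_i^n\quad(n\le0),\qquad\rho_n=-\sum_{i>p}A_i\alpha_i^n\quad(n\ge1),
\]
and $(\rho*s)_r=\sum_n\rho_{r-n}s_n$. On bounded sequences, $s\mapsto\rho*s$ is the inverse of $-P(\sigma)$. For each $x\in\Xi_0$ there is a bounded integer sequence $s$ with $\|x_n\|=|(\rho*s)_n|$ for all $n$. Conversely, if a bounded integer sequence $s$ vanishes far to the left, then $\rho*s$ is congruent modulo $\Z$ to an element of $\Xi_0$.

For an integer word $b=b_0\cdots b_{N-1}$, put $b(z)=\sum b_jz^{-j}$. We call $b(\alpha_1)$ the \emph{value} of $b$; it determines every $b(\alpha_i)$. If $b$ occupies the positions $[m,m+N)$ of $s$, then its contribution to $(\rho*s)_r$ is
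\begin{equation}\label{eqn:contr}
\sum_{i\le p}A_i\alpha_i^{r-m}b(\alpha_i)\ \text{ if }r\le m,\qquad
-\sum_{i>p}A_i\alpha_i^{r-m}b(\alpha_i)\ \text{ if }r\ge m+N.
\end{equation}
A finite set $B$ of at least two words of length $N$ is \emph{free} if distinct concatenations of equally many words of $B$ have distinct values.

\begin{prop}\label{prop:dim}
Assume (N). Let $B$ be a free set of words of length $N$, and let $m_-\le0\le m_+$. Let $s$ be zero on $[m_-,m_+)$, and fill $(-\infty,m_-)$ and $[m_+,\infty)$ with independent uniformly distributed words of $B$. Let $\mu$ be the law of $(\rho*s)_0$, and put $d_B=\min\{1,\chi N^{-1}\log|B|\}$. Then $\dim_H\operatorname{supp}\mu\ge d_B$, and there is $C$ such that $\mu(J)\le C|J|^{d_B/3}$ for all intervals $J$.
\end{prop}

We use the case $q=2$ of \cite[Theorem 1.11]{Sh}, which is the following statement. Let $T$ be a uniquely ergodic map of a compact metric space $\Omega$, with invariant measure $\PP$, and let $0<\lambda<1$. For $x\in\Omega$, let $\Delta(x)$ be a probability measure with boundedly many atoms, supported on these atoms in a fixed bounded interval. Let $\mu_{x,n}$ be the law of $\sum_{m=0}^{n-1}\lambda^mU_m$, where the $U_m$ are independent with laws $\Delta(T^mx)$, and let $\mu_x$ be the law of the infinite sum. Suppose that:
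\begin{itemize}
\item[(a)] $x\mapsto\Delta(x)$ and $x\mapsto\mu_x$ are continuous at almost every point, where for $\Delta$ this includes local constancy of the number of atoms;
\item[(b)] no $\mu_x$ has an atom;
\item[(c)] for almost every $x$ there is $R$ such that, for infinitely many $n$, distinct choices of $U_0,\dots,U_{n-1}$ give sums at distance at least $\lambda^{Rn}$.
\end{itemize}
Then, for \emph{every} $x\in\Omega$, the $L^2$ dimension of $\mu_x$ equals
\begin{equation}\label{eqn:sh}
\min\Big\{1,\ \frac1{\log\lambda}\int\log\sum_a\Delta(y)(\{a\})^2\,d\PP(y)\Big\}.
\end{equation}
A measure of $L^2$ dimension $d'>0$ has Hausdorff dimension at least $d'$, and it gives mass $O(|J|^{d'/3})$ to intervals $J$ \cite[Section 1.3]{Sh}. Our use of a rotation to merge two rates of contraction follows \cite[Section 1.4]{Sh}.

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Put $\lambda_i=\alpha_i^{-N}$ for $i\le p$ and $\lambda_i=\alpha_i^N$ for $i>p$. By \eqref{eqn:contr}, there are nonzero constants $\zeta_i$ such that $\mu$ is the law of
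\[
\sum_{j\ge0}\sum_{i\le p}\zeta_i\lambda_i^j\,b^{(j)}(\alpha_i)+\sum_{j\ge0}\sum_{i>p}\zeta_i\lambda_i^j\,\tilde b^{(j)}(\alpha_i),
\]
with independent uniform words $b^{(j)},\tilde b^{(j)}\in B$. Let $\lambda=\beta_1^{-N}$ and $\omega=\log\beta_1/\log\beta_2$. Fix logarithms of the $\lambda_i$ to define their real powers. Put $\nu_i=\lambda_i/\lambda$ for $i\le p$ and $\nu_i=\lambda_i^\omega/\lambda$ for $i>p$. Then $|\nu_i|\le1$. The set $I=\{i\mid|\nu_i|=1\}$ contains an index $\le p$, and also an index $>p$ if $p<d$.

Let $T(\tau,z)=(\tau-\omega,(\nu_iz_i)_i)$ on $\R/\Z\times\C^d$, and let $\Omega$ be the closure of the forward orbit of $x_*=(0,(1,\dots,1))$. The limit set $K$ of this orbit has $z_i=0$ for $i\notin I$. In the other coordinates it is a compact group, on which $T$ is a minimal rotation. Every orbit in $\Omega$ approaches $K$. So $T$ is uniquely ergodic, and $\PP$ is the Haar measure of $K$. Let $\Delta(\tau,z)$ be the law of
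\[
\sum_{i\le p}\zeta_iz_i\,b(\alpha_i)+\sum_{u\in(\tau+\Z)\cap[0,\omega)}\ \sum_{i>p}\zeta_iz_i\lambda_i^u\,b^{[u]}(\alpha_i),
\]
with independent uniform words $b,b^{[u]}\in B$. Each sum over $i$ is real along the orbit of $x_*$, for every $u\in\tau+\Z$, and hence is real on $\Omega$. At $T^mx_*$ we have $u=j-m\omega$ with $m\omega\le j<(m+1)\omega$, and $\lambda^mz_i\lambda_i^u=\lambda_i^j$. Therefore $\mu_{x_*}=\mu$.

We first check (c). Let $\widetilde K$ be the Lie group obtained from $K$ by lifting $\tau$ to $\R$. We identify $K$ with the part $0\le\tau<1$. For $i\in I$ define a homomorphism $\psi_i:\widetilde K\to\C^\times$ by $\psi_i=z_i$ if $i\le p$, and $\psi_i=z_i\lambda_i^\tau$ if $i>p$. Every neighbourhood of the identity contains a point $(j-n\omega,(\nu_i^n)_{i\in I})$ with $n\ge1$, and with $j\ge1$ if $p<d$. There $\psi_i$ equals $\lambda_i^n/\lambda^n$ or $\lambda_i^j/\lambda^n$, and these numbers are distinct by \eqref{eqn:indep}. So the differentials of the $\psi_i$ at the identity are distinct. Choose a one-parameter subgroup on which $\psi_i=e^{l_i\theta}$ with distinct $l_i\in\C$.

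The Tur\'an-Nazarov inequality \cite{Na} gives a constant $C$ such that
\[
\max_{i\in I}|u_i|\le C|E|^{1-|I|}\sup_{\theta\in E}\Big|\sum_{i\in I}u_ie^{l_i\theta}\Big|
\]
for all $u_i\in\C$ and all $E\subset[0,1]$ of positive measure. Apply this along the translates of the subgroup, on which the $|\psi_i|$ are bounded below while $\tau$ is bounded. Fubini's theorem gives, uniformly in $(u_i)\ne0$,
\begin{equation}\label{eqn:sub}
\PP\Big(\Big|\sum_{i\in I}u_i\psi_i\Big|\le\epsilon\max_{i\in I}|u_i|\Big)=O(\epsilon^{1/d}).
\end{equation}
For $x\in K$, two distinct choices of the words in $\mu_{x,n}$ give sums whose difference is $\sum_{i\in I}u_i\psi_i(x)$. Here $u_i/\zeta_i$ is a Laurent polynomial in $\alpha_i$ with exponents $O(n)$ and bounded integer coefficients. By freeness, some $u_i$ with $i\in I$ is nonzero, and Liouville's inequality gives $\max_{i\in I}|u_i|\ge e^{-O(n)}$. There are $e^{O(n)}$ possible vectors $(u_i)$. So \eqref{eqn:sub} and the Borel-Cantelli lemma prove (c) for large $R$.

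The same argument shows that, almost everywhere, distinct choices of words give distinct atoms of $\Delta(x)$. If $\omega$ is rational, then $\tau$ is locally constant on $\Omega$. Otherwise the set $\{\tau\in\omega\Z\}$, where the ranges of summation jump, is null. This proves (a).

For (b), fix $b\ne b'$ in $B$ and $(\tau,z)\in\Omega$. The exponential sum
\[
m\mapsto\sum_{i\le p}\zeta_iz_i\big(b(\alpha_i)-b'(\alpha_i)\big)\nu_i^m
\]
has distinct bases and a nonzero coefficient, so it is nonzero infinitely often. For these $m$, every atom of $\Delta(T^m(\tau,z))$ has mass at most $1-1/|B|$. By L\'evy's theorem \cite{Le}, a convergent sum of independent discrete variables has no atom if the product of their largest masses is zero. This gives (b).

Finally, the set $(\tau+\Z)\cap[0,\omega)$ has $\omega$ elements on average. The integral in \eqref{eqn:sh} is thus $-(1+\omega)\log|B|$, and \eqref{eqn:sh} equals $d_B$.
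\end{proof}

\section{Applications to the spectrum}\label{section4}
We can now state the main results. For non-hyperbolic $P$, put
\[
v(P)=\inf\{\ell(x)\mid x\in\Xi_0\text{ is irrational}\}.
\]

\begin{theorem}\label{thm:ray}
Suppose that $P$ is not hyperbolic, and let $v=v(P)$.\\
(1) We have $1/H\le v<1/2$. For every $q\in\Lambda$ with $\Pi q\ne0$,
\begin{equation}\label{eqn:upper}
v\le\sup_{n\in\Z}\big\|q^u_n+\tfrac12q^c_n\big\|.
\end{equation}
(2) Every $t\in(v,1/2]$ equals $\ell(x)$ for uncountably many irrational $x\in\Xi_0$.\\
(3) If no irreducible factor of $P$ is hyperbolic, then $\LL(P)$ is the union of $(v,1/2]$ and a countable dense subset of $[0,v]$.\\
(4) If $P$ is irreducible and no quotient of two distinct roots is a root of unity, then $v=\ell(x)$ for some irrational $x\in\Xi_0$.
\end{theorem}

\begin{cor}\label{cor:salem}
Let $\alpha$ be a Salem number with minimal polynomial $P$. Then \eqref{eqn:salem} holds with $v=v(P)$. The set $\LL(\alpha)\cap[0,v)$ consists of those numbers
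\begin{equation}\label{eqn:alg}
\max_{n\in\Z}\|\operatorname{Tr}(\xi\alpha^n)\|+\sum_{|\alpha_i|=1}|\xi_i|\qquad(\xi\in\Q(\alpha))
\end{equation}
which are less than $v$. Here $\xi_i$ is the image of $\xi$ under $\alpha\mapsto\alpha_i$.
\end{cor}

Indeed, $\alpha$ is the only root of its modulus, so conjugation excludes $\alpha_i^m=\alpha_j^m$ for $i\ne j$ and $m\ge1$. Hence (2) and (4) give \eqref{eqn:salem}. The calculation for $\xi\in\Q(\alpha)$ is classical (compare \cite{Za}). The trace is periodic modulo $\Z$. The number $2\pi$ and the arguments of the roots on the upper half of the unit circle are linearly independent over $\Q$ \cite{Sa}. So along each arithmetic progression, $\sum_{|\alpha_i|=1}\xi_i\alpha_i^n$ has the limit set $[-r,r]$, where $r=\sum_{|\alpha_i|=1}|\xi_i|$. Thus $\limsup\|\xi\alpha^n\|$ is the minimum of \eqref{eqn:alg} and $1/2$.

The next corollary answers \cite[Problem 1]{AKK} and gives the converse of \cite[Theorem 2]{AKK}.

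\begin{cor}\label{cor:k}
Let $k\ge0$. If $P$ is not hyperbolic, then $\LL^{(k)}(P)$ contains the proper interval $(v(P),1/2]$. The set $\LL^{(k)}(P)$ is closed if and only if $P$ is hyperbolic.
\end{cor}

The first assertion follows from $\Xi_0\subset\Xi_k$. If $x\in\Xi_k$ and $\ell(x)<H^{-k-1}$, then the integers nearest to $x_n$ eventually satisfy the recurrence given by $P^{k+1}$. They determine $x$, so there are only countably many such $x$. For non-hyperbolic $P$ the spectrum is therefore countable near $0$. It is dense by \cite[Theorem 3]{AKK}, so it is not closed.

We turn to hyperbolic $P$. For $0\le t<1/2$, let $\Sigma_t$ be the set of bounded integer sequences $s$ with $\sup_n|(\rho*s)_n|\le t$. Its elements satisfy $|s_n|\le Ht$, so it is a subshift. Let $W_n$ be the set of its words of length $n$, and let
\[
h(t)=\lim_{n\to\infty}\frac1n\log|W_n|=\inf_{n\ge1}\frac1n\log|W_n|
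\]
be its topological entropy.

\begin{theorem}\label{thm:dim}
Assume (N). For every $t\in[0,1/2)$,
\begin{equation}\label{eqn:dim}
\dim_H\big(\LL(P)\cap[0,t]\big)=\min\Big\{1,\ \frac{h(t)}{\log\beta_1}+\frac{h(t)}{\log\beta_2}\Big\},
\end{equation}
and the box dimension has the same value. The left side is a continuous function of $t$ on $[0,1/2]$.
\end{theorem}

\begin{cor}\label{cor:pisot}
The conclusions of Theorem \ref{thm:dim} hold for $\LL(\alpha)$ whenever $\alpha$ is a Pisot number which is not a quadratic unit.
\end{cor}

To see this, note that quotients are excluded as for Salem numbers. Suppose that $(\alpha_i\alpha_j)^m=1$ with $i\ne j$ and $m\ge1$. By conjugation, every root has such a partner. The partner of a root inside the unit circle must be $\alpha$. So these roots all have the same $m$-th power, which forces $d=2$ and $|a_0|=1$.

\begin{rem}\label{rem:ex}
We check the examples in the introduction. Let $P=X^4-aX^3+X^2-aX+1$ with $a\ge2$, and put $A=(a+\sqrt{a^2+4})/2$. The roots satisfy $\alpha_i+\alpha_i^{-1}\in\{A,-1/A\}$. Take $q_n=\sum_i\alpha_i^{n+1}/P'(\alpha_i)$, whose coefficients have modulus $(|\alpha_i-\alpha_i^{-1}|\sqrt{a^2+4})^{-1}$. The right side of \eqref{eqn:upper} is at most $\max\{|q^u|,|q^s|\}+|q^c|/2$, so
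\[
\frac1{2a+3}\le v(P)\le\frac1{\sqrt{a^2+4}}\Big(\frac1{\sqrt{A^2-4}}+\frac1{\sqrt{4-A^{-2}}}\Big).
\]
Thus $v(P)=1/(2a)+O(a^{-2})$, and $a=100$ gives the first example.

For $P=X^2-20X+82$ we have $|\rho_0|=1/82$ and $\sum|\rho_n|=1/63$. If $\max|s_n|\ge2$, then $\sup|(\rho*s)_n|\ge2(2/82-1/63)>1/63$. Hence $\Sigma_{1/63}=\{0,\pm1\}^\Z$. Also $h(1/21)\ge\log7>\log\beta_1$.
\end{rem}

\begin{rem}\label{rem:sharp}
Formula \eqref{eqn:dim} can fail if either restriction on the roots in (N) is dropped. The polynomials $X^2-7$ and $X-7$ have the same spectrum, and $h(1/6)=\log3$ for both, but their values of $\log\beta_1$ differ by a factor $2$. For $X^2-7X+1$ we have $h(1/5)=\log3$, so the right side of \eqref{eqn:dim} is $1$. The left side is at most $\log5/\log\alpha_1<1$ by \cite[Theorem 2.3]{AK}.
\end{rem}

\section{Proofs of the theorems in Section \ref{section4}}\label{section5}

\begin{proof}[Proof of Theorem \ref{thm:ray}]
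(1) The lower bound is the standard one (see \cite{Du,CYZ}). If $x\in V^u$ and $\ell(x)<1/H$, then the integers nearest to $x_n$ eventually satisfy the recurrence. So they eventually agree with some $q\in\Q\Lambda$. Then $x=q^u$, which is rational.

To prove \eqref{eqn:upper}, let $\eta>0$. By Lemma \ref{lem:lattice} (2), there is $a\in\Lambda$ with $|a^c+q^c/2|<\eta$. Since $\Gamma$ is compact, we can choose $0<n_1<n_2<\cdots$ such that $n_{j+1}-n_j\to\infty$,
\[
\sum_j|\gamma^{-n_j}q^c-q^c|<\eta,\qquad|\sigma^{-n_j}\Pi q|>2\sum_{i>j}|\sigma^{-n_i}\Pi q|\quad(j\ge1).
\]
Put $x=a^u+\sum_{j\ge1}(-1)^{j-1}\sigma^{-n_j}q^u\in V^u$. Let $n_J$ be a term nearest to $n$. As $n\to\infty$ we have, modulo $\Z$,
\[
x_n\equiv-a^c_n-\sum_{j<J}(-1)^{j-1}q^c_{n-n_j}+(-1)^{J-1}q^u_{n-n_J}+o(1).
\]
The right side is within $2\eta+o(1)$ of $(-1)^{J-1}(q^u+q^c/2)_{n-n_J}$. Hence $\ell(x)$ exceeds the right side of \eqref{eqn:upper} by at most $2\eta$. The same holds if $(n_j)$ is replaced by an infinite subsequence. Distinct subsequences give distinct values of $\Pi x$, so one of them gives an irrational $x$. This proves \eqref{eqn:upper}.

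Now let $Q$ be a non-hyperbolic irreducible factor of $P$. It has a pair of mutually inverse roots, so its roots are units. Choose $m\ge1$ such that $\sum|\alpha^m-1|<1/2$, the sum being over its roots of modulus one. Put
\[
q_n=2\sum_{Q(\alpha)=0}(\alpha^m-1)\alpha^n,\qquad z=q^u+q^c/2.
\]
Then $q\in\Lambda$ and $\Pi q\ne0$. Every $z_n$ is an algebraic integer, so $\|z_n\|<1/2$. Also $\limsup_{n\to\pm\infty}\|z_n\|\le|q^c|/2<1/2$. Hence $v<1/2$ by \eqref{eqn:upper}.

\medskip
(2) Let $v<t\le1/2$. Fix $n_0$ such that the set $D^*$ of irrational elements of $D(n_0,t)$ is nonempty. We claim that for every $\eta>0$,
\begin{equation}\label{eqn:claim}
\text{each }x\in D^*\text{ is a limit of points }w\in D^*\text{ with }\ell(w)>t-\eta.
\end{equation}
Let $U$ be the connected component of $0$ in $\{c\in V^c\mid\ell(x+c)<1/2\}$. Fix $(y,g)\in Z(x)$. By \eqref{eqn:max} and the invariance of $Z(x)$, the number $y_j+(gc)_j$ avoids $1/2+\Z$ for $c\in U$ and $0\le j<d$. By connectedness, $|(gc)_j|<1$ for these $j$. So there is $C$ with $|c|\le C$ on $U$.

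Apply Proposition \ref{prop:kick} with $(C+3)\delta<\eta$. Let $J\ge0$ be the least integer with $\ell(x+J\kappa)>t-\eta$, or $J=\infty$ if there is none. For $j<J$, the segment from $0$ to $j\kappa$ lies in $U$ by \eqref{eqn:lip}. As $U$ is bounded and $\kappa\ne0$, it follows that $J$ is finite. For $c=j\kappa$ with $j<J$, the three numbers
\[
\ell(x+c),\qquad\ell(x+S_1c),\qquad\ell(x+c+\kappa)
\]
are at most $t-\eta+(C+2)\delta<t-\delta$. Two applications of Theorem \ref{thm:switch} give $x+j\kappa\to_tx+(j+1)\kappa$. Hence $x\to_tx+J\kappa$. Now $x\in D_{\eta'}(x)$ for every $\eta'>0$, so $x$ lies in the closure of $D_\epsilon(x+J\kappa)$ for every $\epsilon>0$. The elements of this set are irrational, and they satisfy $\ell(w)>t-\eta$ when $\epsilon$ is small. This proves \eqref{eqn:claim}.

Let $E$ be the closure of $D^*$ in $V^u$. Every $w\in E$ satisfies $\|w_n\|\le t$ for $n\ge n_0$. Since $\ell<t$ on $D^*$, \eqref{eqn:claim} shows that $E$ has no isolated point. It also shows that the relatively open sets
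\[
\{w\in E\mid\|w_n\|>t-1/m\text{ for some }n\ge m\}\qquad(m\ge1)
\]
are dense in $E$. For each $\theta\in\Pi(\Q\Lambda)$, the relatively open set $\{w\in E\mid\Pi w\ne\theta\}$ is dense, because it contains $D^*$. By Baire's theorem the intersection of all these sets is uncountable. Its elements are irrational and satisfy $\ell(w)=t$.

\medskip
(3) Here $\Pi$ is the identity on $V^u$, so $V^u$ has only countably many rational elements. The assertion follows from (2) and the density of $\LL(P)$ \cite[Theorem 3]{AKK}.

\medskip
(4) We first show that a central displacement can be removed:
\begin{equation}\label{eqn:steer}
x+c\to_tx\qquad\text{if }x\text{ is irrational, }c\in V^c\text{ and }\ell(x)+|c|<t.
\end{equation}
Take $\delta>0$ with $\ell(x)+|c|+(4d+1)\delta<t$, and let $S_1,S_2,\kappa$ be as in Proposition \ref{prop:kick}. By compactness, any orbit in $Z(x)$ contains points $(y,g)$ and $(\sigma^ry,\gamma^rg)$, with $r\ge1$, such that $y$ and $\sigma^ry$ are at distance less than $\delta$. They define a switch $S$ with linear part $\gamma^{-r}$. For $0\le j<\dim V^c$, the map $S^{-j}(S_2S_1)^{\pm1}S^j$ is the translation by $\pm\kappa_j$, where $\kappa_j=\gamma^{rj}\kappa$. It is a composition of at most $2d$ switches with errors of norm less than $\delta$. The eigenvalues of $\gamma^r$ are distinct, and $\kappa$ has a nonzero coefficient at each of them. So the $\kappa_j$ form a basis of $V^c$.

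Write $c=\sum u_j\kappa_j$, and consider $c-\sum\lfloor\theta u_j\rfloor\kappa_j$ as $\theta$ goes from $0$ to $1$, changing one coordinate at a time. This is a path with steps $\pm\kappa_j$. It stays within $2d\delta$ of the segment from $c$ to $0$, and ends at a point $c^*$ with $|c^*|<2d\delta$. Every vector met during the corresponding switches has norm at most $|c|+4d\delta$. So Theorem \ref{thm:switch} applies to each switch, and $x+c\to_tx+c^*$. Since $\delta$ can be taken arbitrarily small, \eqref{eqn:steer} follows.

Choose irrational $x^{(j)}\in V^u$ with $\ell(x^{(j)})\to v$, and points $(y^{(j)},g^{(j)})\in Z(x^{(j)})$. After passing to a subsequence, $y^{(j+1)}=y^{(j)}+e^{(j)}$ with $e^{(j)}\to0$. Choose $t_j\to v$ with
\[
t_j>\max\{\ell(x^{(j)}),\ell(x^{(j+1)})\}+2|e^{(j)}|.
\]
Apply \eqref{eqn:steer}, then the switch from $x^{(j)}$ to $x^{(j+1)}$ with error $e^{(j)}$, and then \eqref{eqn:steer} again. This gives
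\begin{equation}\label{eqn:chain}
x^{(j)}+c\to_{t_j}x^{(j+1)}\qquad\text{whenever }\ell(x^{(j)})+|c|<t_j.
\end{equation}

Enumerate $\Pi(\Q\Lambda)$ as $\theta_1,\theta_2,\dots$. We construct integers $n_j$ and nested closed balls $E_j\subset V^u$. The centre $w^{(j)}$ of $E_j$ will lie in $D(n_j,t_j)$ and follow $x^{(j)}+c$ for some $c$ with $\ell(x^{(j)})+|c|<t_j$. Start with $w^{(1)}=x^{(1)}$, a large $n_1$ and any ball around $w^{(1)}$.

Given stage $j$, use \eqref{eqn:chain} to find $w^{(j+1)}\in D(n_j,t_j)$ in the interior of $E_j$ which follows $x^{(j+1)}+c$ with $\ell(x^{(j+1)})+|c|<t_{j+1}$. This point is irrational. Choose $n_{j+1}>n_j$ with $w^{(j+1)}\in D(n_{j+1},t_{j+1})$. Then choose $E_{j+1}\subset E_j$ so small that all its points $w$ satisfy $\Pi w\ne\theta_j$ and $\|w_n\|<t_j$ for $n_j\le n<n_{j+1}$. A point of $\bigcap E_j$ is irrational and has $\ell(w)\le v$. Equality holds by the definition of $v$.
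\end{proof}

For Theorem \ref{thm:dim} we need large free sets whose concatenations stay in $\Sigma_t$ itself, and not merely in $\Sigma_{t+\epsilon}$. For expanding maps of the circle, approximation of this kind goes back to Urba\'nski \cite{Ur}, and it is the central step in \cite{Mo}. In the next three lemmas we assume (N), fix $t<1/2$, and suppose that $h=h(t)>0$. All sequences have integer letters of modulus at most $H$. Fix $\theta$ with $\max\{\beta_1^{-1},\beta_2^{-1}\}<\theta<1$. For large $n$,
\begin{equation}\label{eqn:local}
|(\rho*s)_r-(\rho*s')_r|\le\theta^n\qquad\text{if }s=s'\text{ on }[r-n,r+n].
\end{equation}

\begin{lem}\label{lem:mult}
(1) Let $B$ be a set of at least two words of length $N$. If all bi-infinite concatenations of words of $B$ lie in $\Sigma_t$, then $B$ is free.\\
(2) There is $C_0$, independent of $N$, such that at most $C_0$ words of $W_N$ have a given value.
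\end{lem}
\begin{proof}
Suppose that $s'$ is obtained from $s$ by replacing a word by one of the same length and value. Then $\sum(s_n-s'_n)z^{-n}$ is divisible by $P(z)$ in $\Z[z^{\pm1}]$. So $s-s'=-P(\sigma)y$ for a finitely supported integer sequence $y$, and $y=\rho*s-\rho*s'$. If all terms of $\rho*s$ and $\rho*s'$ have modulus less than $1/2$, then $y=0$ and $s=s'$. This proves (1).

For (2), take $n$ so large that \eqref{eqn:local} holds and $t+\theta^n<1/2$, and put $K=2n+1$. Let $b,b'\in W_N$ have the same value, the same first $K$ letters and the same last $K$ letters. Extend $b$ to $s\in\Sigma_t$, and replace $b$ by $b'$ to get $s'$. Every factor of $s'$ of length $K$ lies in $W_K$, so $\sup|(\rho*s')_r|<1/2$. Hence $b=b'$, and we may take $C_0=(2H+1)^{2K}$.
\end{proof}

Call $u\in W_{2n+1}$ \emph{critical} if some sequence $s$ which equals $u$ on $[-n,n]$ has $|(\rho*s)_0|>t$.

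\begin{lem}\label{lem:crit}
There is $\eta>0$ such that, for all large odd $l$, at most $e^{(h-\eta)l}$ words of length $l$ are critical.
\end{lem}
\begin{proof}
The values of the words of $W_N$ are bounded independently of $N$. By Liouville's inequality, distinct values differ by at least $e^{-O(N)}$. Choose one word $b\in W_N$ for each value. There is then an integer $R$, independent of $N$, such that the set $B$ of the words $b\,0^{(R-1)N}$ is free: the first difference between two concatenations outweighs all later ones. By Lemma \ref{lem:mult}, $|B|\ge e^{hN}/C_0$. Apply Proposition \ref{prop:dim} with $m_\pm=0$. For large $N$, the resulting measure gives mass at most $C_N\epsilon^{\eta_0}$ to intervals of length $\epsilon$, where
\[
\eta_0=\tfrac13\min\{1,\chi h/(2R)\}
\]
does not depend on $N$.

Let $J=\lceil(n+1)/(RN)\rceil$. Extend a critical word on $[-n,n]$ to $s\in\Sigma_t$. By \eqref{eqn:local}, $(\rho*s)_0$ is within $\theta^n$ of $t$ or $-t$. Cut the part of $s$ on $[-JRN,JRN)$ into $2JR$ words of $W_N$, and mark the $2J$ words which start at multiples of $RN$. Fix the unmarked words. The total contribution of the marked words to $(\rho*s)_0$ then lies in one of two intervals of length $O(\theta^n)$. By \eqref{eqn:contr}, this contribution depends only on their values. In the random sum of Proposition \ref{prop:dim}, the letters outside $[-JRN,JRN)$ contribute $O(\theta^n)$. So the marked words can be chosen in $O(C_N\theta^{\eta_0n})(C_0|B|)^{2J}$ ways.

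The number of critical words of length $2n+1$ is therefore $O(C_N\theta^{\eta_0n})\,C_0^{2J}|W_N|^{2JR}$. Its exponential growth rate per letter is at most
\[
\frac{\log|W_N|}N+\frac{\log C_0}{RN}+\frac{\eta_0\log\theta}2,
\]
which is less than $h$ for large $N$.
\end{proof}

\begin{lem}\label{lem:horse}
For every $\epsilon>0$ there are arbitrarily large $N$ and sets $B\subset W_N$ with $|B|\ge e^{(h-\epsilon)N}$, all of whose bi-infinite concatenations lie in $\Sigma_t$.
\end{lem}
\begin{proof}
Let $K$ be large. Call a position of a word $u\in W_n$ \emph{covered} if it lies in a critical factor of $u$ of length greater than $2K$. Suppose that at least $n/2$ positions are covered. By the Vitali covering lemma, $u$ has disjoint critical factors, each of length greater than $2K$, of total length at least $n/6$. They have at most $n/K$ endpoints. Choose $C\ge1$ with $|W_l|\le Ce^{(h+\eta/12)l}$ for all $l\ge0$. Counting these factors by Lemma \ref{lem:crit}, and the gaps between them by this bound, we find at most
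\[
\Big(\sum_{j\le n/K}\binom nj\Big)\,C^{\,n/K+1}\,e^{(h-\eta/12)n}
\]
such words $u$. Fix $K$ so large that this is $o(e^{hn})$.

For large $n$, at least $e^{hn}/2$ words $u\in W_n$ thus have more than $n/2$ uncovered positions. There are boundedly many words of length $2K+1$. So each such $u$ has uncovered positions $m_1<m_2$, with $m_2-m_1\ge cn$, at which the factors $u[m_i-K,m_i+K]$ are defined and equal. Here $c>0$ does not depend on $n$. By the pigeonhole principle, $e^{hn-o(n)}$ of these words share the same $m_1$, $m_2$ and the same factor. Let $N=m_2-m_1$, and let $B$ be the set of their factors $u[m_1,m_2)$. Then
\[
|B|\ge\frac{e^{hn-o(n)}}{|W_{m_1}|\,|W_{n-m_2}|}=e^{hN-o(N)}.
\]

Let $s$ be a concatenation of words of $B$, and suppose that $|(\rho*s)_r|>t$. After a shift, $r$ lies in a block which occupies $[m_1,m_2)$. This block comes from one of the words $u$ above. Because of the common factor, $s=u$ on $[m_1-K,m_2+K]$. Let $m\in\{m_1,m_2\}$ be nearest to $r$, and put $l=\max\{|r-m|,K\}$. Then $[r-l,r+l]\subset[m_1-K,m_2+K]$. So $u[r-l,r+l]$ is critical and covers $m$, a contradiction.
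\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $x\in\Xi_0$ with $\ell(x)\le t$. Take a limit of shifts of the integer sequence which codes $x$, along indices where $\|x_n\|\to\ell(x)$. This gives $s\in\Sigma_t$ with $|(\rho*s)_0|=\ell(x)$. The number $(\rho*s)_0$ is determined up to $O(e^{-n})$ by the letters on $[-n/\log\beta_2,\,n/\log\beta_1]$. Hence the upper box dimension of $\LL(P)\cap[0,t]$ is at most $\min\{1,\chi h(t)\}$.

For the lower bound we may assume that $h(t)>0$. As in \cite{Mo,MR}, we insert a maximizing word into sequences with a smaller maximum. Take $B$ and $N$ from Lemma \ref{lem:horse}; $B$ is free by Lemma \ref{lem:mult}. Regard the elements of $B^\Z$ as sequences whose $j$-th block occupies $[jN,(j+1)N)$. Put $M(s)=\sup_r|(\rho*s)_r|$, and let $M\le t$ be the maximum of $|(\rho*s)_r|$ over $s\in B^\Z$ and $0\le r<N$.

For $b\ne b'$ in $B$ and $0\le r<N$, the sequence
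\[
j\mapsto\sum_{i\le p}A_i\alpha_i^{r-jN}\big(b(\alpha_i)-b'(\alpha_i)\big)
\]
is a nonzero linear recurrence, and it is non-degenerate by (N). By the Skolem-Mahler-Lech theorem it has finitely many zeros. So there is $j_0\ge1$ such that, for each $0\le r<N$, the contribution of the $j_0$-th block to $(\rho*s)_r$ is an injective function on $B$. For each $r$, delete the two words at which this function is largest and smallest. The remaining set $B'$ has at least $|B|-2N$ elements. By comparison with the deleted words, there is $\delta>0$ such that for $s\in B^\Z$ and $r\in\Z$,
\begin{equation}\label{eqn:gap}
|(\rho*s)_r|\le M-\delta\qquad\text{if the block with index }\lfloor r/N\rfloor+j_0\text{ lies in }B'.
\end{equation}

Fix a sequence at which $M$ is attained. Let $E$ be the set of $s\in B^\Z$ which agree with it on the blocks with $|j|\le J$, and whose other blocks lie in $B'$. For large $J$ we have $M(s)>M-\delta$ on $E$. By \eqref{eqn:gap}, the supremum $M(s)$ is then attained in a finite set of positions which does not depend on $s\in E$.

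We claim that $M(s)\in\LL(P)$ for $s\in E$. Let $s^*$ be zero at negative positions, followed by the words $s[-nN,nN)$ for $n=J+1,J+2,\dots$. Then $s$ is a limit point of the forward shifts of $s^*$. Every such limit point is a shift of $s$ or of an element of $(B')^\Z$. Hence $\limsup|(\rho*s^*)_n|=M(s)<1/2$, and the claim follows from the intertwining formula.

The space $E$ is a finite union of closed sets of the form $\{s\in E\mid M(s)=\pm(\rho*s)_r\}$. One of these contains a cylinder, in which the blocks with $|j|\le J'$ are fixed and the others range over $B'$. We may assume that $J'N>|r|$. The values of $M(s)$ on this cylinder form an isometric copy of the support of a measure from Proposition \ref{prop:dim} for the set $B'$. Therefore
\[
\dim_H\big(\LL(P)\cap[0,t]\big)\ge\min\{1,\chi N^{-1}\log(|B|-2N)\}.
\]
Letting $N\to\infty$ and $\epsilon\to0$ in Lemma \ref{lem:horse}, we obtain \eqref{eqn:dim} and the assertion on box dimension.

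The left side of \eqref{eqn:dim} is continuous from the left on $(0,1/2]$, because Hausdorff dimension is countably stable. Since $\Sigma_t=\bigcap_{t'>t}\Sigma_{t'}$, compactness shows that for each $n$ the set $W_n$ does not change when $t$ is increased slightly. As $h$ is non-decreasing and is the infimum of $n^{-1}\log|W_n|$, it is continuous from the right. By \eqref{eqn:dim}, so is the dimension.
\end{proof}

\section{Open problems}\label{section6}
The following questions are not settled by our methods.
\begin{enumerate}
\item Let $P$ be irreducible and not hyperbolic, and let $k\ge1$. Is $\LL^{(k)}(P)$ the union of an interval and a countable set? The central displacement left by a switch now grows polynomially, so the proof of Theorem \ref{thm:switch} does not apply.
\item Can $v(P)$ be written in closed form for some Salem number? Is it algebraic?
\item Is $\dim_H(\LL^{(k)}(P)\cap[0,t])$ continuous for every hyperbolic $P$ and every $k$? Quadratic units are the first case to consider, and by Remark \ref{rem:sharp} they need a different formula. Hyperbolicity cannot be dropped: by Theorem \ref{thm:ray}, the dimension for a Salem number jumps from $0$ to $1$ at $v(P)$.
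\item Under (N), does $\LL(P)\cap[0,t]$ contain a proper interval as soon as $\chi h(t)>1$? By Theorem \ref{thm:dim}, it contains none if $\chi h(t)<1$.
\end{enumerate}

\end{document}
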